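\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bl}{\bar\lambda}
\newcommand{\dd}{\partial}
\newcommand{\ab}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\PT}{PT}

\begin{document}

\begin{center}
{\LARGE One-loop QCD amplitudes and Yangian symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We extend the application of the conformal Yangian to QCD from Born amplitudes to the one-loop amplitude of any number $N$ of positive-helicity gluons. We prove that its Yangian Ward identities are the same for all $N\ge4$. The amplitude obeys a quadratic relation with the monodromy matrix, is annihilated by all levels of generators except three, and is an eigenfunction of the transfer matrices. The same identities hold for the double-trace amplitudes and for the two-loop box coefficients. We also show that the symmetry and the allowed poles fix the amplitude.
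\end{abstract}

\section{Loop amplitudes and integrable spin chains}

Integrability entered QCD through its high-energy limits. Lipatov recognized a spin chain in the exchange of reggeized gluons \cite{Lip}, and spin chains were later found in the renormalization of composite operators \cite{BDM}. In $\mathcal N=4$ super Yang-Mills theory the underlying Yangian algebra is a symmetry of the tree amplitudes \cite{DHP}.

The Yangian symmetric correlators (YSC) of \cite{CK,CDK} express this symmetry in a way that needs no supersymmetry. They are the functions on which the monodromy matrix of a spin chain acts as a multiple of the unit matrix. Kirschner \cite{K18,K23} related them to the leading-order evolution kernels of QCD and, for the conformal algebra $g\ell_4$, to its Born amplitudes.

The first case beyond the Born approximation is the scattering of $N$ gluons of positive helicity. This amplitude vanishes at tree level and is finite at one loop. Up to a constant factor, its colour-ordered part is \cite{BCDK,Mah}
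\begin{equation}\label{MN}
M_N=\delta^{(4)}(P)\,\frac{Q_N}{\PT},\qquad
Q_N=\sum_{i<j<k<l}\ab{ij}[jk]\ab{kl}[li],
\end{equation}
where $P$ is the total momentum and $\PT=\ab{12}\ab{23}\cdots\ab{N1}$.

Henn, Power and Zoia \cite{HPZ} proved that $M_N$ is conformally invariant. They noted that $M_4$ is a Yangian invariant, but found no dual conformal symmetry of the complete amplitude at $N>4$. The work closest to ours is that of Chicherin and Henn \cite{CH}, see also \cite{FLOP}. Using $R$ operators in momentum twistor space, they showed that a part of the Yangian generators annihilates $Q_N$ and a class of related leading singularities. These leading singularities were classified in \cite{BHMT}. To our knowledge, the relations obeyed by the broken generators have not been determined.

Here we treat the whole Yangian of the conformal algebra. It is generated by the homogeneous monodromy $T(u)=1+\sum_r t^{(r)}u^{-r}$ acting on the gluon spinors. Let $\Ann\Phi$ be the set of all polynomials in the generators that annihilate $\Phi$. Our main result is
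\begin{equation}\label{main}
\Ann M_N=\Ann M_4\qquad\text{for all } N\ge4 .
\end{equation}
Thus the amplitudes of all multiplicities generate one and the same representation, and any proposed Ward identity is decided by a four-point calculation. In particular, for all $N\ge 4$,
\begin{gather}
\Bigl(T(u)-\bigl(1-\tfrac1u\bigr)^4\Bigr)\bigl(T(v)-1\bigr)M_N=0, \label{quad}\\
t^{(r)}M_N=0\quad\text{for } r=1 \text{ and all } r\ge5, \label{trunc}\\
\tr T(u)\,M_N=4M_N . \label{transfer}
\end{gather}
The quadratic matrix relation (\ref{quad}) takes the place of the linear YSC relation. The latter is shown to fail at every $N\ge5$, for all values of the spectral parameters. Relations resembling (\ref{trunc}) and (\ref{transfer}) are known in the supersymmetric theory, for non-planar on-shell graphs \cite{FM} and for tree form factors \cite{FMNW}.

Sections 2 and 3 contain the definitions and two operations that preserve all Ward identities. The four-gluon amplitude is treated in Sect.~4, and (\ref{main}) is proved in Sect.~5. In Sect.~6 we turn to the other colour structures and to higher loops. In Sect.~7 we recover $M_N$ from its symmetry. Throughout, the kinematics is generic, so collinear contact terms are disregarded. Other helicity configurations are not covered. At one loop, already those with one negative helicity fail to be conformally invariant \cite{HPZ}.

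\section{Monodromy and Ward identities}

We use the helicity representation of \cite{K18} with $n=4$. Leg $i$ has momentum $p_i=\lambda_i\bl_i$ and carries four canonical pairs,
\[
x_i=\Bigl(\bl_{i,\dot\alpha},\ \frac{\dd}{\dd\lambda_{i,\alpha}}\Bigr),\qquad
\dd_i=\Bigl(\frac{\dd}{\dd\bl_{i,\dot\alpha}},\ -\lambda_{i,\alpha}\Bigr),\qquad
[\dd_{i,A},x_{j,B}]=\delta_{ij}\delta_{AB}.
\]
From them we form the $4\times4$ matrices $J_i$ and the scalar operators $E_{ij}$,
\[
(J_i)_{AB}=x_{i,B}\,\dd_{i,A},\qquad E_{ij}=\sum_A x_{i,A}\,\dd_{j,A}.
\]
The eigenvalue of $E_{ii}$ is the weight $2\ell_i=2h_i-2$. It vanishes for helicity $h_i=+1$. For $i\ne j$ the operator $e^{zE_{ij}}$ performs the shift
\begin{equation}\label{shift}
\bl_j\to\bl_j+z\bl_i,\qquad \lambda_i\to\lambda_i-z\lambda_j ,
\end{equation}
which preserves $P$. The canonical relations give the matrix products
\begin{equation}\label{JJ}
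(J_iJ_j)_{AB}=x_{j,B}\,\dd_{i,A}\,E_{ij}-(J_j)_{AB}\quad(i\neq j),\qquad
J_i^2=(1+J_i)E_{ii}-J_i .
\end{equation}

The $L$ operator and the homogeneous monodromy are
\[
L_i(u)=1+\frac{J_i}{u},\qquad T(u)=L_1(u)\cdots L_N(u),\qquad
t^{(r)}=\sum_{i_1<\dots<i_r}J_{i_1}\cdots J_{i_r}.
\]
This $L$ differs from the one in \cite{K18} by a unit shift of $u$ and by its normalization. The entries of $t^{(1)}$ are the conformal generators and the total weight. A function $\Phi$ is a YSC with spectral parameters $u_i$ if
\begin{equation}\label{YSC}
L_1(u+u_1)\cdots L_N(u+u_N)\,\Phi=\Lambda(u)\,\Phi
\end{equation}
for all $u$, with a scalar $\Lambda(u)$. The simplest example is $\delta^{(2)}(\lambda_j)$. It is annihilated by $\dd_j$, so it has zero weight and $L_j$ acts on it as the unit matrix.

Let $X$ be a non-commutative polynomial with constant coefficients in the symbols $t^{(r)}_{AB}$, $r\ge1$. The same $X$ acts on functions of any number of ordered legs, with $t^{(r)}=0$ for $r>N$. We call $X$ a Ward identity of $\Phi$ if $X\Phi=0$. These $X$ form the set $\Ann\Phi$, which in general depends on the order of the legs.

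We take the spinors to be real. Unless stated otherwise, we work with distributions on the open set where $\ab{ij}\ne0$ for all $i\ne j$. On this set $P$ can be used as a coordinate in place of two of the $\bl_i$. Then $XM_N$ is a finite sum of derivatives of $\delta^{(4)}(P)$, whose coefficients are uniquely determined rational functions of the other coordinates. Hence $XM_N=0$ is an algebraic statement, and it holds equally for complex or Minkowski momenta.

\section{$R$ operations at zero weights}

Consider any two legs and call them $1$ and $2$. The operators $E=E_{12}$, $F=E_{21}$, $H=E_{11}-E_{22}$ obey
\[
[E,F]=H,\qquad [H,E]=2E,\qquad [H,F]=-2F,
\]
and commute with $J=J_1+J_2$. The matrices
\[
(V_+)_{AB}=x_{1,B}\dd_{2,A},\qquad V_0=J_1-J_2,\qquad (V_-)_{AB}=x_{2,B}\dd_{1,A}
\]
form a triplet of this $s\ell_2$,
\begin{equation}\label{triplet}
\begin{aligned}
{}[E,V_-]&=V_0,& [E,V_0]&=-2V_+,& [E,V_+]&=0,\\
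[F,V_+]&=-V_0,& [F,V_0]&=2V_-,& [F,V_-]&=0 .
\end{aligned}
\end{equation}
By (\ref{JJ}) we have $J_1J_2=V_-E+\frac12(V_0-J)$ and
\begin{equation}\label{SZ}
\begin{aligned}
S&=J_1J_2+J_2J_1=V_-E+V_+F-J,\\
Z&=J_1J_2-J_2J_1=V_-E-V_+F+V_0 .
\end{aligned}
\end{equation}
It follows from (\ref{triplet}) that $S+\frac12V_0H$ commutes with $E$, $F$ and $H$.

The $R$ operator of \cite{CK,CDK} at zero argument is
\[
R_{ij}=\int\frac{dz}{z}\,e^{zE_{ij}} .
\]
We apply it only to distributions $\Psi$ of zero weights whose support confines $z$, locally in the spinors, to a compact set not containing $0$. Total derivatives in $z$ then integrate to zero. From (\ref{triplet}) we get
\[
e^{-zE}V_-e^{zE}=V_--zV_0-z^2V_+,\qquad e^{-zE}V_0e^{zE}=V_0+2zV_+ ,
\]
and therefore
\[
[J_1J_2,e^{zE}]=-z\frac{d}{dz}\Bigl(e^{zE}(V_0+zV_+)\Bigr).
\]
Also $[E_{11},e^{zE}]=-[E_{22},e^{zE}]=z\frac{d}{dz}e^{zE}$. So $R_{12}\Psi$ has zero weights, and $R_{12}$ commutes with $J_1J_2$. Since $H$ vanishes on $\Psi$ and on $R_{12}\Psi$, it commutes with $S$ too, and hence with $J_2J_1$.

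Thus $R_{12}$ commutes with both $L_1L_2$ and $L_2L_1$ on such $\Psi$. These are the $RLL$ relations of \cite{CK,CDK} in the case we need. The entries of the $J_l$ preserve the weights and do not enlarge supports, so the step can be repeated. For every $X$ we obtain
\begin{equation}\label{XR}
X\,R_{ij}\Psi=R_{ij}\,X\Psi\qquad\text{if $i,j$ are adjacent in the chain, in either order.}
\end{equation}
The first and the last leg do not count as adjacent.

Now let $\Phi$ have zero weights, and insert a new leg $j$ between two adjacent legs $i,k$. In
\[
R_{ji}R_{jk}\,\Phi\,\delta^{(2)}(\lambda_j)=\int\frac{dz\,dz'}{zz'}\,
\delta^{(2)}(\lambda_j-z\lambda_i-z'\lambda_k)\,\Phi(\bl_i+z\bl_j,\ \bl_k+z'\bl_j)
\]
the delta distribution fixes $z$ and $z'$ at non-zero values. Up to the locally constant sign of $\ab{ik}$, the result is the inverse soft insertion
\begin{equation}\label{I}
I_j\Phi=\frac{\ab{ik}}{\ab{ij}\ab{jk}}\;
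\Phi\Bigl(\bl_i+\frac{\ab{jk}}{\ab{ik}}\bl_j,\ \bl_k+\frac{\ab{ij}}{\ab{ik}}\bl_j\Bigr).
\end{equation}
This operation is familiar from the construction of Yangian invariants \cite{ABCCT}. By (\ref{XR}) we have $XI_j\Phi=I_jX\Phi$, whether or not $\Phi$ is invariant. The map $I_j$ is injective, so
\begin{equation}\label{insert}
\Ann I_j\Phi=\Ann\Phi .
\end{equation}

The second operation changes the order of the legs in the chain. Let $\Phi$ have zero weights, let the legs $1,2$ be adjacent, and suppose that $E\Phi=0$. Let $W$ be the space obtained by acting on $\Phi$ with all polynomials in the entries of all $J_l$. On $W$ the weights vanish and $C=FE=\tr J_1J_2$, so $C$ preserves $W$.

By (\ref{triplet}), each vector of $W$ is annihilated by some power of $E$. The Casimir operator is $FE+\frac14H^2+\frac12H$, which gives by induction
\[
F^kE^k=\prod_{m=0}^{k-1}\bigl(C-m(m+1)\bigr)\qquad\text{on } W .
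\]
Hence $W$ is the direct sum of the eigenspaces $W_m$, $m=0,1,2,\dots$, on which $C=m(m+1)$. The vector $\Phi$ lies in $W_0$. The entries of $J$, of $S$ and of the $J_l$ with $l\ne1,2$ preserve each $W_m$.

It remains to see how $Z$ acts. On $W$ the relations (\ref{triplet}) give
\[
[C,V_0]=-2FV_++2V_-E=2Z,\qquad [C,V_-E]=FV_0E-V_-HE=V_0C .
\]
Since $Z=2V_-E+V_0-J-S$, we find $[C,Z]=CV_0+V_0C$. Suppose that $Z$ has a non-zero block from $W_m$ to $W_{m'}$, and let $\gamma,\gamma'$ be the eigenvalues of $C$ on these spaces. The formulas for $[C,V_0]$ and $[C,Z]$ imply $\gamma\ne\gamma'$ and
\[
0=(\gamma-\gamma')^2-2(\gamma+\gamma')=\bigl((m-m')^2-1\bigr)\bigl((m+m'+1)^2-1\bigr).
\]
Therefore $m'=m\pm1$.

Let $\Pi$ act as $(-1)^m$ on $W_m$. These are the eigenvalues of the spin chain $R$ matrix at zero argument \cite{KRS}. The operator $\Pi$ anticommutes with $Z$ and commutes with $J$, $S$ and the other $J_l$. Consequently $\Pi L_1L_2=L_2L_1\Pi$. Moreover $\Pi$ is invertible and $\Pi\Phi=\Phi$. So $X\Phi$ vanishes for one order of the legs $1,2$ exactly if it vanishes for the other. Repeating this step gives the exchange rule:

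\medskip
\noindent{\it If $\Phi$ has zero weights and $E_{el}\Phi=0$ for all $l\ne e$, then the leg $e$ can be moved to any position in the chain without changing $\Ann\Phi$.}

\section{The four-gluon amplitude}

At $N=4$, momentum conservation makes the planes $\lambda$ and $\bl$ orthogonal complements of each other. Hence $[ij]=\chi\ab{kl}$ for every even permutation $(ijkl)$, with a common factor $\chi$, and
\begin{equation}\label{M4}
M_4=\delta^{(4)}(P)\,\chi^2=\delta^{(4)}(P)\,\frac{[ij]^2}{\ab{kl}^2}
\end{equation}
for any division of the legs into two pairs. The shift (\ref{shift}) preserves $P$, $[ij]$ and $\ab{kl}$. Together with the vanishing of the weights and conformal invariance \cite{HPZ}, this gives
\begin{equation}\label{EM}
E_{ij}M_4=0\quad\text{for all } i,j,\qquad t^{(1)}M_4=0 .
\end{equation}
By (\ref{JJ}) it follows that
\begin{equation}\label{JJM}
J_iJ_jM_4=-J_jM_4\qquad\text{for all } i,j .
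\end{equation}

We write $T-1=\sum_jL_1\cdots L_{j-1}J_j/u$ and apply (\ref{JJM}) repeatedly. The result is
\begin{equation}\label{TM}
\begin{aligned}
\bigl(T(u)-1\bigr)M_4&=\frac1u\sum_{j=1}^4\Bigl(1-\frac1u\Bigr)^{j-1}J_jM_4,\\
T(u)\,J_jM_4&=\Bigl(1-\frac1u\Bigr)^4J_jM_4 .
\end{aligned}
\end{equation}
This proves (\ref{quad}) at $N=4$. The relations (\ref{trunc}) hold at $N=4$ by (\ref{EM}) and because the chain has only four sites.

Next let $X$ be invariant under the conjugation $t^{(r)}\to g\,t^{(r)}g^{-1}$, $g\in GL_4$. The coefficients of $\tr T(u)$ and of all fused transfer matrices are examples. The $GL_4$-invariant polynomials in the $x_i,\dd_i$ are generated by the $E_{ij}$ \cite{Howe}. So $X$ acts by one and the same number on all functions annihilated by the $E_{ij}$. One such function is $\prod_i\delta^{(2)}(\lambda_i)$, on which all $t^{(r)}$ vanish. The number is therefore the constant term $X(0)$,
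\begin{equation}\label{singlet}
XM_4=X(0)\,M_4\qquad\text{for every invariant } X .
\end{equation}
This includes (\ref{transfer}) at $N=4$.

The levels $2,3,4$ do not annihilate $M_4$. By (\ref{TM}),
\[
t^{(r)}M_4=(-1)^{r-1}\sum_j\binom{j-1}{r-1}J_jM_4 .
\]
Fix a matrix entry with undotted row index $\alpha$ and dotted column index $\dot\alpha$. There $J_j$ acts as multiplication by $-q_j$, where $q_j=\lambda_{j,\alpha}\bl_{j,\dot\alpha}$. The only relation among the $q_j$ is $\sum_jq_j=0$. Hence $t^{(2)}M_4$, $t^{(3)}M_4$ and $t^{(4)}M_4$ are linearly independent.

Let $\tau$ denote this entry of $t^{(2)}$. For a polynomial $\varphi(q_1,\dots,q_4)$, (\ref{JJ}) and (\ref{EM}) give
\[
\tau\,(\varphi M_4)=M_4\sum_{i<j}\Bigl(q_iq_j\Bigl(\frac{\dd}{\dd q_i}-\frac{\dd}{\dd q_j}\Bigr)+q_j\Bigr)\varphi .
\]
On the line $q=(-y,0,0,y)$ this operator restricts to $y^2\frac{d}{dy}+3y$. So $\tau^kM_4=\varphi_kM_4$, where $\varphi_k$ is homogeneous of degree $k$ and equals $\frac12(k+2)!\,y^k$ on that line. The representation generated by $M_4$ is therefore infinite-dimensional.

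Finally, (\ref{JJM}) implies
\[
(w+J_i)(w-1+J_{i+1}+\dots+J_4)M_4=(w-1)(w+J_i+\dots+J_4)M_4 .
\]
Using this for $i=3,2,1$, we see that $M_4$ obeys (\ref{YSC}) with $(u_1,\dots,u_4)=(0,-1,-2,-3)$ and $\Lambda=1$. This is the monodromy form of the four-point invariance noted in \cite{HPZ}.

\section{The $N$-gluon amplitude}

For three legs $a<b<c$ we define the spinor
\[
\xi_{abc}=\sum_{a<j<b}\frac{\ab{aj}}{\ab{ab}}\,\bl_j+\bl_b+\sum_{b<j<c}\frac{\ab{jc}}{\ab{bc}}\,\bl_j .
\]
Let $d<e<f$ be a second triple, such that none of $a,b,c$ lies strictly between $d$ and $f$. We put
\begin{equation}\label{K}
K_{abc,def}=\frac{\delta^{(4)}(P)}{\PT}\;\frac{\ab{ab}\ab{bc}}{\ab{ac}}\;\frac{\ab{de}\ab{ef}}{\ab{df}}\;[\xi_{abc}\,\xi_{def}]^2 .
\end{equation}
Apart from the first factor, these are the Kermit functions \cite{ABCCT,BHMT} with the loop point sent to infinity. In this notation the formula proved in \cite{HPZ}, eqs.~(2.6) and (2.9), reads
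\begin{equation}\label{sum}
M_N=-\sum_{2\le e<b\le N-1}K_{1\,b\,b+1,\;1\,e\,e+1}.
\end{equation}

We shall reduce each function (\ref{K}) to $M_4$ by the operations of Sect.~3. The basic observation concerns the coefficient of $\bl_l$ in $\xi_{abc}$. On each of the closed intervals $[1,a]$, $[a,b]$, $[b,c]$, $[c,N]$ it is a linear function of $\lambda_l$. A leg $j\ne1,a,b,c,N$ lies in one of these intervals together with its neighbours $i,k$, and
\[
\lambda_j=\frac{\ab{jk}}{\ab{ik}}\lambda_i+\frac{\ab{ij}}{\ab{ik}}\lambda_k .
\]
Therefore the shift in (\ref{I}) turns $\xi_{abc}$ formed without the leg $j$ into $\xi_{abc}$ formed with it. The same holds for $P$, and the prefactor in (\ref{I}) adds $j$ to $\PT$. By (\ref{insert}), an interior leg that belongs to neither triple can thus be removed without changing the Ward identities.

First we remove all legs strictly between $d$ and $f$, except $e$. By assumption none of them is $a$, $b$ or $c$. Now $\xi_{def}=\bl_e$, and the function is
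\[
\frac{\delta^{(4)}(P)}{\PT'}\;\frac{\ab{ab}\ab{bc}}{\ab{ac}}\;[\xi_{abc}\,\bl_e]^2 ,
\]
where $\PT'$ is the cyclic product over the remaining legs other than $e$. The term of $\xi_{abc}$ containing $\bl_e$ drops out of the bracket, so $\lambda_e$ enters only through $P$. A shift of any $\bl_l$ by a multiple of $\bl_e$ does not change the bracket. Hence every $E_{el}$ annihilates the function. By the exchange rule we move $e$ to the right end of the chain.

Next we remove all legs strictly between $a$ and $c$, except $b$. This leaves
\[
\delta^{(4)}(P)\,\frac{[be]^2}{\PT''},
\]
where $\PT''$ contains neither $b$ nor $e$. Every $E_{bl}$ annihilates this function, so we move $b$ to the right of the leg $N$.

Finally we remove the legs that remain between $1$ and $N$. We arrive at $\delta^{(4)}(P)[be]^2/(\ab{1N}\ab{N1})$, which is $-M_4$ by (\ref{M4}). We have proved
\begin{equation}\label{AnnK}
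\Ann K_{abc,def}=\Ann M_4 .
\end{equation}
With (\ref{sum}) this gives $\Ann M_4\subset\Ann M_N$.

For the opposite inclusion let $N\ge5$, and consider the pole of $M_N$ at $\ab{12}=0$, where $\lambda_2=z\lambda_1$. The terms of $Q_N$ containing both legs $1,2$ vanish there. The other terms add up to $Q_{N-1}$ for the legs $1,3,\dots,N$, with $\bl_1$ replaced by $\bl_1+z\bl_2$. Further, $\ab{23}=z\ab{13}$ and $\int dz\,\delta^{(2)}(\lambda_2-z\lambda_1)=\delta(\ab{12})$. Hence
\begin{equation}\label{res}
\delta(\ab{12})\,\bigl(\ab{12}M_N\bigr)=R_{21}\,M_{N-1}\,\delta^{(2)}(\lambda_2)
\end{equation}
on the larger region where $\ab{12}$ alone is allowed to vanish.

Any polynomial differential operator that annihilates $M_N$ also annihilates (\ref{res}). To see this, replace $\ab{12}$ in $\PT$ by $\ab{12}\pm i0$ and apply the operator. The result is $G/(\ab{12}\pm i0)^k$, where $G$ is a sum of derivatives of $\delta^{(4)}(P)$. With $P$ as a coordinate in place of $\bl_3,\bl_4$, the coefficients in $G$ are regular at $\ab{12}=0$. They vanish for $\ab{12}\ne0$, hence identically. So both boundary values are annihilated, and their difference is proportional to (\ref{res}).

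If $XM_N=0$, then (\ref{res}) and (\ref{XR}) give $R_{21}(XM_{N-1})\delta^{(2)}(\lambda_2)=0$. The left side equals $z^{-1}\delta(\ab{12})$ times $XM_{N-1}$ at a shifted argument, so $XM_{N-1}=0$. Altogether
\[
\Ann M_4\subset\Ann M_N\subset\Ann M_{N-1}\subset\dots\subset\Ann M_4 ,
\]
which proves (\ref{main}). The results of Sect.~4 on the homogeneous chain now carry over to all $N$:

\medskip
\noindent{\it For every $N\ge4$ the amplitude $M_N$ obeys (\ref{quad}), (\ref{trunc}) and (\ref{transfer}), and $XM_N=X(0)M_N$ for every invariant $X$. The matrices $t^{(2)}M_N$, $t^{(3)}M_N$, $t^{(4)}M_N$ are linearly independent. The map $XM_4\mapsto XM_N$ is an isomorphism of infinite-dimensional representations of the Yangian.}
\medskip

One might hope that spectral parameters restore the linear relation (\ref{YSC}), as they do at $N=4$. Suppose they do at some $N\ge5$. The order $u^{-2}$ of (\ref{YSC}), in the off-diagonal entry used in Sect.~4, gives
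\[
\Bigl(\tau+\sum_lu_lq_l\Bigr)M_N=0 .
\]
This operator then annihilates (\ref{res}). We write $u_1q_1+u_2q_2=u_1(q_1+q_2)+(u_2-u_1)q_2$ and use (\ref{XR}) for $\tau$. All resulting terms depend on $\bl_1,\bl_2$ only through $\bl_1+z\bl_2$, except the one with $(u_2-u_1)q_2$. Therefore $u_1=u_2$.

By the cyclic symmetry of $M_N$, the analogue of (\ref{res}) holds for every adjacent pair, so all $u_l$ are equal. Then $\tau M_N=0$, which contradicts (\ref{main}) because $\tau M_4\ne0$. Thus {\it $M_N$ is a YSC, for some choice of spectral parameters, if and only if $N=4$.}

\section{Double traces and higher loops}

For the gauge group $SU(N_c)$, the remaining one-loop partial amplitudes multiply double traces. Up to a constant they are \cite{DGPS}
\[
M_{N;k}=\delta^{(4)}(P)\,\frac{\bigl((p_1+\dots+p_k)^2\bigr)^2}{\PT(1,\dots,k)\,\PT(k+1,\dots,N)},\qquad 2\le k\le N-2 .
\]
We order the chain as $1,\dots,N$. An insertion (\ref{I}) inside one trace preserves the momentum of that trace. So $M_{N;k}$ arises by insertions from the same expression for the four legs $1,k,k+1,N$, which is $M_4$ by (\ref{M4}). Hence $\Ann M_{N;k}=\Ann M_4$, and (\ref{main}) holds for every partial amplitude of the full-colour result.

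For higher loops we need the linear span $\mathcal K_N$ of the functions (\ref{K}). By (\ref{AnnK}) it is annihilated by $\Ann M_4$. Put $\mu_i=\sum_{j<i}\ab{ij}\bl_j$. The Schouten identity gives
\[
\theta_{abc}=\ab{ab}\mu_c+\ab{bc}\mu_a+\ab{ca}\mu_b=-\ab{ab}\ab{bc}\,\xi_{abc},
\]
and therefore
\[
K_{abc,def}=\frac{\delta^{(4)}(P)}{\PT}\,\frac{[\theta_{abc}\,\theta_{def}]^2}{\ab{ab}\ab{bc}\ab{ca}\ab{de}\ab{ef}\ab{fd}} .
\]
Up to an interchange of the triples, our condition on them says that they are triangles with disjoint interiors in the $N$-gon. If the leg $1$ is moved to the end, $\mu_i$ changes by $-\ab{i1}\bl_1$ on $P=0$, and $\theta_{abc}$ does not change. So $\mathcal K_N$ is invariant under cyclic shifts of the legs. It follows from Sect.~5 that an insertion at any place of the cycle maps $\mathcal K_N$ into $\mathcal K_{N+1}$.

Dunbar, Jehu and Perkins \cite{DJP} computed the four-dimensional quadruple cuts of the planar two-loop all-plus amplitude. These cuts supply the coefficients of the dilogarithms in their expression for the finite remainder. Let $B$ be a cyclic interval of at least $2$ and at most $N-3$ legs, with momentum $P_B$. Let $k$ be the leg following $B$ and $l$ the leg preceding it. By eqs.~(1.9) and (1.10) of \cite{DJP}, the coefficients are proportional to $Q_B/\PT$, where
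\[
Q_B=\sum_{a<b<c<d}\tr_-(p_ap_bp_cp_d)-\sum_{a<b<c}\tr_-(p_ap_bp_cP_B)+\sum_{a<b}\frac{\langle k|P_B\,p_a\,p_b\,P_B|l\rangle}{\ab{kl}} .
\]
The sums run over $B$, and $\tr_-(p_ap_bp_cp_d)=\ab{ab}[bc]\ab{cd}[da]$.

Take the numerator in (\ref{MN}) for the legs $(B,k,l)$ and eliminate
\[
\bl_k=-\sum_{j\in B}\frac{\ab{jl}}{\ab{kl}}\bl_j,\qquad \bl_l=-\sum_{j\in B}\frac{\ab{kj}}{\ab{kl}}\bl_j .
\]
The terms containing none, one or both of the legs $k,l$ give the three sums in $Q_B$. This expression is not affected by shifts of $\bl_k,\bl_l$. Hence $\delta^{(4)}(P)Q_B/\PT$ is obtained from a one-loop amplitude by inserting the legs between $k$ and $l$, and it belongs to $\mathcal K_N$. Thus {\it the two-loop box coefficients obey all Ward identities of $M_4$}, including (\ref{quad})--(\ref{transfer}).

The leading singularities of the polygonal Wilson loop with a Lagrangian insertion are linear combinations of Kermit functions at every loop order \cite{BHMT}. With the insertion point at infinity and the factor $\delta^{(4)}(P)/\PT$ included, they too obey these identities. Chicherin and Henn \cite{CH} conjectured that this Wilson loop gives the terms of maximal weight in the planar all-plus amplitudes of pure Yang-Mills theory. If so, the identities hold for the rational coefficients of these terms at all loop orders.

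\section{Uniqueness}

In \cite{K18} amplitudes are obtained from the symmetry. The same can be done at one loop, where the lowest of the identities already suffice once the poles are prescribed:

\medskip
\noindent{\it Let $N\ge4$ and $\Phi=\delta^{(4)}(P)\,Q/\PT$, with $Q$ a polynomial in the spinors. If $\Phi$ has zero weights and $t^{(1)}\Phi=0$, then $\Phi$ is a multiple of $M_N$.}
\medskip

\noindent A five-point observation of this kind is made in \cite{HPZ}. The idea that conformal symmetry at collinear poles relates different multiplicities comes from \cite{BBGLM,KS}. Unlike \cite{BCDK}, we do not assume the collinear limits.

The $E_{ii}$ and the diagonal blocks of $t^{(1)}$ generate a reductive group that preserves the set $P=0$. By projection we may assume that $Q$ is a Lorentz invariant polynomial of degree four in the momenta. For Lorentz invariant functions of this homogeneity, the special conformal generator passes through $\delta^{(4)}(P)$ \cite{Wit,HPZ}. The remaining condition is
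\begin{equation}\label{sc}
\sum_i\frac{\dd^2}{\dd\lambda_{i,\alpha}\,\dd\bl_{i,\dot\alpha}}\,\frac{Q}{\PT}=0\qquad\text{on } P=0 .
\end{equation}

At $N=4$, $Q$ is a quadratic form in the Mandelstam variables $s,t$. So $\Phi=\varphi M_4$, where $\varphi$ is a function of $s/t=\ab{12}\ab{34}/(\ab{23}\ab{14})$. We apply (\ref{sc}) to the representative $\varphi\,[12]^2/\ab{34}^2$ and find
\[
\bl_{2,\dot\alpha}\frac{\dd\varphi}{\dd\lambda_{1,\alpha}}=\bl_{1,\dot\alpha}\frac{\dd\varphi}{\dd\lambda_{2,\alpha}} .
\]
The spinors $\bl_1,\bl_2$ are linearly independent, so $\varphi$ is constant.

For $N\ge5$ we use induction. The double pole of (\ref{sc}) at $\lambda_2=z\lambda_1$ must vanish. This gives $(z\,\dd/\dd\bl_1-\dd/\dd\bl_2)Q=0$ there. The corresponding shift preserves $P$, so
\begin{equation}\label{coll}
Q(p_1,p_2,\dots)=Q(p_1+p_2,0,\dots)=Q(0,p_1+p_2,\dots)\qquad\text{on } \ab{12}=0,\ P=0 .
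\end{equation}
The same holds for every cyclically adjacent pair. Thus (\ref{res}) holds with $\Phi$ in place of $M_N$ and $\Phi'$ in place of $M_{N-1}$, where $\Phi'$ has the numerator $Q|_{p_2=0}$. The argument following (\ref{res}) gives $t^{(1)}\Phi'=0$. By induction $\Phi'=\kappa M_{N-1}$ with a constant $\kappa$.

After subtracting $\kappa M_N$ from $\Phi$, we may assume that $Q$ vanishes at $p_2=0$, $P=0$. By (\ref{coll}) for the pair $2,3$, it then vanishes at $\ab{23}=0$ and at $p_3=0$. Continuing around the cycle, we find that on $P=0$ it vanishes at the zero of each factor of $\PT$.

Now solve $P=0$ for $\bl_1$ and $\bl_N$. Then $Q/\PT$ is a polynomial in the spinors of the legs $2,\dots,N-1$. Helicity $+1$ requires degree at least two in each of these $\bl_i$. The total degree in the $\bl_i$ is four, which is less than $2(N-2)$. Hence the polynomial vanishes, and the original $\Phi$ equals $\kappa M_N$.

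\end{document}
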